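\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\Dh}{\Delta_{\mathcal H}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\Cut}{\mathbf{Cut}}
\newcommand{\MCP}{\mathbf{MCP}}
\newcommand{\CD}{\mathbf{CD}}

\title{Sharp sub-Laplacian comparison on Sasakian foliations\\ under a Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sub-Laplacian comparison theorem on Sasakian manifolds whose only curvature hypothesis is a lower bound on the horizontal Ricci curvature. The comparison function is the value of a one-dimensional variational problem. It is optimal at all distances when the bound is non-positive, and below the diameter of the model sphere when the bound is positive. In non-negative curvature and dimension at least five, the best constant is larger than that of the Heisenberg group. It gives the best measure contraction exponent for the sub-Riemannian distance and for each of its Riemannian approximations. Thus the generalized curvature dimension inequality implies a measure contraction property on Sasakian manifolds. A compact example shows that this implication is false for general totally geodesic foliations.
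\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M$ be a complete Sasakian manifold whose horizontal distribution $\Ho$ has rank $n$, and let $r_0$ be the sub-Riemannian distance from a point. Two kinds of curvature assumptions have been used on such spaces.
\begin{itemize}
\item Estimates along geodesics require separate bounds on the pseudo-Hermitian sectional curvature $\mathbf K_{\Ho,J}$ and on the remainder $\Ric_{\Ho,J^\perp}=\Ric_\Ho-\mathbf K_{\Ho,J}$. The main theorem of Baudoin, Grong, Kuwada and Thalmaier \cite[Theorem 3.1]{BGKT} says that $\mathbf K_{\Ho,J}\ge k_1$ and $\Ric_{\Ho,J^\perp}\ge (n-2)k_2$ imply
\begin{equation}\label{old}
\Dh r_0\le F_{\rm Sas}(r_0,k_1)+(n-2)F_{\rm Rie}(r_0,k_2).
\end{equation}
For $k_1=k_2=0$ the right side is the Heisenberg bound $(n+2)/r_0$. Earlier results of this type are in \cite{J,AL,LL,LLZ}. The extensions in \cite{BR,BGRV} also assume separate bounds.
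\item Estimates for the heat semigroup require only a bound on the sum $\Ric_\Ho$, through the generalized curvature dimension inequality of Baudoin and Garofalo \cite{BG}. The introduction of \cite{BGKT} asks whether this inequality alone implies a measure contraction property.
\end{itemize}

Here we obtain a comparison theorem from a bound on $\Ric_\Ho$ alone, and we determine its best form. In non-negative curvature the result reads
\[
\Ric_\Ho\ge0\quad\Longrightarrow\quad \Dh r_0\le\frac{c_n}{r_0},
\qquad c_n=\inf_f\int_0^1\Big(|f'|^2+(n-2)(|f|')^2\Big)dt,
\]
where $f$ ranges over \emph{complex-valued} functions with $f(0)=0$, $f(1)=1$ and $\int_0^1f\,dt=0$. The constant $c_n$ cannot be lowered, even for Sasakian structures on the sphere with $\Ric_\Ho>0$. It satisfies
\[
n+2+\frac{6(n-2)}{n+1}\le c_n\le\min\{4(n-1),\,n+31\}.
\]
So for $n\ge4$ the Heisenberg bound is false under a Ricci hypothesis, but only by an additive constant that stays bounded with the dimension. The analogous failure of the complex space form comparison on K\"ahler manifolds was found by Liu \cite{Liu}.

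Comparison inequalities under a Ricci bound alone are stated in \cite{CKLT,CHL}. In the arXiv version of \cite{CKLT} the constant is $1$ for $n=2$ and $2^{n/2}$ for $n\ge4$. For $n=2,4$ this is below the value $n+2$ attained in the Heisenberg group. The argument there takes minimizing geodesics to be Tanaka--Webster geodesics, which they need not be. We do not use those statements.

The paper is organized as follows. Section \ref{s:frame} fixes the framework and records the index formula. Section \ref{s:comp} contains the comparison theorem for an arbitrary lower bound (Theorem \ref{main}). We follow the method of \cite{BGKT}, which works with the Riemannian approximations $g_\ve$. The new step is to couple the test fields so that only the trace of the curvature appears. We deduce that $\Ric_\Ho\ge0$ implies $\MCP(0,c_n+1)$ for all $\ve\ge0$ (Theorem \ref{mcp}).

Section \ref{s:sharp} proves optimality (Theorem \ref{sharp}) by implanting a nearly extremal curvature tensor along a geodesic of the Hopf fibration. In Section \ref{s:counter} we construct a compact Yang--Mills foliation with $\Ric_\Ho>0$ that satisfies no measure contraction property (Theorem \ref{counter}). The question of \cite{BGKT} therefore has a positive answer for Sasakian foliations and a negative answer in general. The one-dimensional variational problem is treated in the Appendix.

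\section{Index formulas on foliations with one-dimensional leaves}\label{s:frame}

\subsection{Framework}

Let $(\M,g)$ be a complete connected Riemannian manifold of dimension $n+1$, $n\ge4$, with volume $\mu$ and a unit Killing field $S$. The orbits of $S$ form a totally geodesic Riemannian foliation. Put $\theta=g(S,\cdot)$ and $\Ho=\ker\theta$. Define the skew-symmetric endomorphism $J$ by $d\theta(X,Y)=\langle JX,Y\rangle$, so that $JS=0$. We assume that $J$ vanishes nowhere. Then $\Ho$ is bracket generating.

Locally $g=\varpi^*\bar g+\theta^2$, where $\varpi$ is the projection to the leaf space $(B,\bar g)$, and $d\theta=\varpi^*\omega$. The Bott connection $\nabla$ satisfies $\nabla S=0$, and on $\Ho\simeq\varpi^*TB$ it is the pull-back of the Levi-Civita connection. Its curvature $R$ and its horizontal Ricci tensor $\Ric_\Ho$ are those of $\bar g$. The foliation is \emph{Yang--Mills} if $\omega$ is coclosed. It is \emph{Sasakian} if $J^2=-\mathrm{Id}$ on $\Ho$ and $\nabla J=0$, that is, if $\bar g$ is K\"ahler with K\"ahler form $\omega$. In that case $\nabla$ is the Tanaka--Webster connection, and $\mathbf K_{\Ho,J}(v)=\langle R(Jv,v)v,Jv\rangle$ for unit $v\in\Ho$.

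The horizontal Laplacian is $\Dh=\mathrm{Tr}_\Ho\nabla^2=\mathrm{div}_\mu\nabla_\Ho$. For $\ve>0$ let $g_\ve=g_\Ho+\ve^{-1}\theta^2$, with distance $d_\ve$ and Laplacian $\Delta_\ve=\Dh+\ve S^2$. Let $d_0\ge d_\ve$ be the sub-Riemannian distance, and put $\Delta_0=\Dh$. Fix $x_0\in\M$ and write $r_\ve=d_\ve(x_0,\cdot)$.

A point $x\ne x_0$ lies outside $\Cut_\ve(x_0)$ if there is exactly one minimizing geodesic from $x_0$ to $x$, this geodesic is normal, and its endpoints are not conjugate. We count $x_0$ as a cut point. We use three known facts.
\begin{enumerate}[\rm(C1)]
\item $\M\setminus\Cut_\ve(x_0)$ is open and $r_\ve$ is smooth there \cite[Theorem 11.8]{ABB}.
\item Every $x\notin\Cut_0(x_0)$ has a neighborhood that avoids $\Cut_\ve(x_0)$ for small $\ve$, and on which $r_\ve\to r_0$ with all derivatives \cite[Section 2.3]{BGRV}.
\item In the Sasakian case there are no non-constant abnormal curves. Hence $r_0$ is locally semiconcave on $\M\setminus\{x_0\}$ \cite{CR}, the set $\Cut_0(x_0)$ is $\mu$-null \cite[Section 3]{BGKT}, and interior points of minimizing geodesics from $x_0$ are not cut points \cite[Theorem 8.72]{ABB}.
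\end{enumerate}

Let $\Gamma(f)=\|\nabla_\Ho f\|^2$ and $\Gamma^\V(f)=(Sf)^2$, and let $\Gamma_2,\Gamma_2^\V$ be their iterations with respect to $\Dh$. The inequality $\CD(\rho_1,\rho_2,\kappa,n)$ requires, for all smooth $f$ and all $\ve>0$,
\[
\Gamma_2(f)+\ve\Gamma_2^\V(f)\ge\frac1n(\Dh f)^2+\Big(\rho_1-\frac\kappa\ve\Big)\Gamma(f)+\rho_2\Gamma^\V(f).
\]
By \cite{BG} and \cite[Section 2.6]{BGKT}, it holds on a Yang--Mills foliation if
\begin{equation}\label{cdhyp}
\Ric_\Ho\ge\rho_1,\qquad -\tfrac14\mathrm{Tr}\,J^2\ge\rho_2,\qquad \|JX\|^2\le\kappa\|X\|^2 .
\end{equation}
Conversely, it implies $\Ric_\Ho\ge\rho_1$. To see this, apply it to the pull-back of a function on $B$ whose Hessian vanishes at a given point, and let $\ve\to\infty$.

\subsection{The index formula}

Geodesics are parametrized on $[0,1]$ unless stated otherwise, and $D=\nabla_{\gamma'}$. The $g_\ve$-geodesics, and for $\ve=0$ the normal geodesics, are the solutions of
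\begin{equation}\label{geo}
D\gamma'_\Ho=-hJ\gamma'_\Ho,\qquad\theta(\gamma')=\ve h,\qquad h\text{ constant}.
\end{equation}
The next lemma is a form of the index formula of \cite{BGKT}.

\begin{lemma}[Index formula]\label{index}
Let $\M$ be Sasakian, $\ve>0$, and let $\gamma$ be a $g_\ve$-geodesic from $x_0$ to $x$. For a field $Y=X+yS$ along $\gamma$, with $X$ horizontal, put
\[
I(Y)=\int_0^1\Big(\|DX\|^2+h\langle JX,DX\rangle-\langle R(X,\gamma'_\Ho)\gamma'_\Ho,X\rangle+\frac1\ve\big(y'-\langle J\gamma'_\Ho,X\rangle\big)^2\Big)dt .
\]
On fields vanishing at both ends, $I$ is the second variation of the energy. If $\gamma$ is minimizing and $x\notin\Cut_\ve(x_0)$, then for all $v\in T_x\M$,
\[
\nabla^2(\tfrac12r_\ve^2)(v,v)=\min\{I(Y):Y\in H^1,\ Y(0)=0,\ Y(1)=v\}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be smooth and $\gamma_s(t)=\exp^\nabla_{\gamma(t)}(sY(t))$. The curves $s\mapsto\gamma_s(t)$ project to geodesics of $B$, and $\theta(\partial_s\gamma_s)=y$. So the horizontal part of the energy contributes the first and third terms of $I$. Next,
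\[
\partial_s\theta(\gamma_s')=y'+\langle J\partial_s\gamma_s,\gamma_s'\rangle,\qquad \partial_s^2\theta(\gamma_s')|_{s=0}=\langle JX,DX\rangle ,
\]
so the vertical part $\frac1{2\ve}\int\theta(\gamma'_s)^2$ contributes the other two. If $Y(0)=0$, the energy of $\gamma_s$ is at least $\frac12r_\ve(\gamma_s(1))^2$, with equality at $s=0$. This gives $\nabla^2(\frac12r_\ve^2)(v,v)\le I(Y)$, and the inequality extends to $H^1$ by density. Equality holds for the variation field of the minimizing geodesics from $x_0$ to $\exp^\nabla_x(sv)$.
\end{proof}

The following lemma does not need the Sasakian condition.

\begin{lemma}\label{conj}
Let $\gamma$ solve \eqref{geo} with $\ve=0$ and $h=0$.
\begin{enumerate}[\rm(a)]
\item If $J\gamma'\equiv0$, the endpoints of $\gamma$ are conjugate.
\item Suppose that $J\gamma'\not\equiv0$, and that $\int_0^1(\|DX\|^2-\langle R(X,\gamma')\gamma',X\rangle)dt>0$ for every horizontal $X\ne0$ with $X(0)=X(1)=0$ and $\int_0^1\langle J\gamma',X\rangle dt=0$. Then the endpoints are not conjugate.
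\end{enumerate}
\end{lemma}

\begin{proof}
The exponential map sends $(\gamma'(0),h)$ to $\gamma(1)$. Linearizing \eqref{geo} at $h=0$, we see that its differential sends $(DX(0),h_1)$ to $X(1)+y(1)S$, where
\[
D^2X+R(X,\gamma')\gamma'=-h_1J\gamma',\qquad y'=\langle J\gamma',X\rangle,\qquad X(0)=0,\quad y(0)=0 .
\]
In case (a), $(0,1)$ is in the kernel. In case (b), suppose $X(1)=0$ and $y(1)=0$. Pairing the first equation with $X$ gives $\int(\|DX\|^2-\langle R(X,\gamma')\gamma',X\rangle)=h_1y(1)=0$. Hence $X=0$, and then $h_1=0$.
\end{proof}

\subsection{Contraction along geodesics}

For $x\notin\Cut_\ve(x_0)$ let $\phi_t(x)$ be the point at time $t$ on the minimizing geodesic from $x_0$ to $x$. Near $x$ we have $\phi_t=\exp(t\exp^{-1}(\cdot))$, so $\phi_t$ is smooth. The maps $\phi_{e^\tau}$ form the flow of the gradient of $\frac12r_\ve^2$, the horizontal gradient if $\ve=0$. Therefore
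\begin{equation}\label{jac}
\mathrm{Jac}_\mu\,\phi_t(x)=\exp\Big(-\int_t^1\Delta_\ve(\tfrac12r_\ve^2)(\phi_s(x))\frac{ds}s\Big),
\end{equation}
provided $\phi_s(x)\notin\Cut_\ve(x_0)$ for $s\in[t,1]$.

We use Ohta's measure contraction property $\MCP(K,N)$ \cite{O}. When cut loci are null, $\MCP(0,N)$ means that $\mu(\phi_t(A))\ge t^N\mu(A)$ for all $x_0$, all $t\in(0,1)$ and all Borel sets $A\subset\M\setminus\Cut_\ve(x_0)$. In the Sasakian case, \eqref{jac} and (C3) give the following known criterion \cite{BdR,RZ}. For $K\le0$ and $N>1$, the space $(\M,d_\ve,\mu)$ satisfies $\MCP(K,N)$ if and only if, for every $x_0$ and outside $\Cut_\ve(x_0)$,
\begin{equation}\label{crit}
r_\ve\Delta_\ve r_\ve\le(N-1)\,s\coth s,\qquad s=r_\ve\sqrt{|K|/(N-1)} .
\end{equation}
For $K=0$ the right side is $N-1$.

\section{Laplacian comparison theorems on Sasakian foliations}\label{s:comp}

We write $\nu=n-2$ and
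\[
\U=\{u\in H^1([0,1],\R):u(0)=0\},\qquad \U_0=\Big\{u\in\U:\int_0^1u\,dt=0\Big\}.
\]
Let $\mathcal A$ be the set of $f=f_1+if_2$ with $f_1,f_2\in\U_0$ and $f(1)=1$. For $\rho\in\R$ define
\[
\E_\rho(f)=\int_0^1\Big(|f'|^2+\nu(|f|')^2-\rho|f|^2\Big)dt,\qquad C_n(\rho)=\inf_{f\in\mathcal A}\E_\rho(f),\qquad c_n=C_n(0).
\]
Our main results are the next two theorems.

\begin{theorem}[Horizontal Laplacian comparison theorem]\label{main}
Let $\M$ be a Sasakian foliation with $\Ric_\Ho\ge\rho$ for some $\rho\in\R$. Then
\[
\Dh r_0\le\frac{C_n(\rho r_0^2)}{r_0}
\]
pointwise on $\M\setminus\Cut_0(x_0)$, and as distributions on $\M$.
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $n\ge4$ be even, and let $\rho\in\R$ and $r>0$ satisfy $\rho r^2<(n+2)\pi^2$. For every $\eta>0$ there are a Sasakian structure on $\mathbb S^{n+1}$ with $\Ric_\Ho>\rho$, a point $x_0$, and a point $x\notin\Cut_0(x_0)$ such that
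\[
r_0(x)=r,\qquad \Dh r_0(x)\ge\frac{C_n(\rho r^2)}{r}-\eta .
\]
\end{theorem}

The following bounds are proved in the Appendix.

\begin{proposition}\label{bounds}
\begin{enumerate}[\rm1.]
\item The sequence $c_n-n$ is non-decreasing, and
\[
n+2+\frac{6(n-2)}{n+1}\le c_n\le\min\Big\{4(n-1),\ n-1+\frac{16\pi^2}5\Big\}.
\]
\item For $\rho\le0$ we have $C_n(\rho)\le4(n-1)+2\sqrt{(n-1)|\rho|}$.
\item For $\rho>(n+8)\pi^2$ we have $C_n(\rho)=-\infty$.
\end{enumerate}
\end{proposition}

\begin{remark}
For $\rho\le0$, Theorem \ref{sharp} covers every $r$. For $\rho>0$ it covers every $r$ below $\pi\sqrt{(n+2)/\rho}$, the diameter of the Hopf sphere with $\Ric_\Ho=\rho$. By Theorem \ref{main} and Proposition \ref{bounds}, no manifold with $\Ric_\Ho\ge\rho$ has diameter larger than $\pi\sqrt{(n+8)/\rho}$. We make no claim of optimality between these two radii. We also do not know a closed formula for $c_n$.
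\end{remark}

\subsection{Horizontal Laplacian comparison theorem for $d_\ve$}

Let $\ve>0$ and $x\notin\Cut_\ve(x_0)$, and let $\gamma$ be the minimizing geodesic to $x$. Its horizontal speed is the constant $\ell=r_\ve(x)\|\nabla_\Ho r_\ve(x)\|$. The connection $D+hJ$ on $\Ho$ is metric and commutes with $J$. By \eqref{geo} it has a parallel orthonormal frame $e_1,\dots,e_n$ with $\gamma'_\Ho=\ell e_1$ and $e_2=Je_1$. Put
\[
K(t)=\mathbf K_{\Ho,J}(e_1),\qquad K^\perp(t)=\Ric_\Ho(e_1,e_1)-K(t).
\]
For $X=ue_i$ we have $DX=u'e_i-huJe_i$, and so $\|DX\|^2+h\langle JX,DX\rangle=u'^2$. For $u\in\U$ set
\[
Y[u]=ue_2+\ell\Big(\int_0^tu\Big)S .
\]
The last term of $I$ vanishes on $Y[u]$, and on $ue_i$ for $i\neq2$. Therefore
\begin{equation}\label{three}
I(te_1)=1,\quad I(Y[u])=\int_0^1(u'^2-\ell^2Ku^2)dt,\quad\sum_{i=3}^nI(ue_i)=\int_0^1(\nu u'^2-\ell^2K^\perp u^2)dt .
\end{equation}

\begin{proposition}\label{master}
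For every $f\in\mathcal A$ and every $v\in\U$ with $v(1)=1$,
\[
\Dh(\tfrac12r_\ve^2)(x)\le1+\int_0^1\Big(|f'|^2+\nu v'^2-\ell^2\big(K|f|^2+K^\perp v^2\big)\Big)dt .
\]
In particular, if $\Ric_\Ho\ge\rho$, then $\Dh(\frac12r_\ve^2)(x)\le1+C_n(\rho\ell^2)$.
\end{proposition}

\begin{proof}
Since $f_1$ and $f_2$ have mean zero, $Y[f_1](1)=e_2$ and $Y[f_2](1)=0$. Lemma \ref{index} bounds the Hessian of $\frac12r_\ve^2$ in the direction $e_1$ by $I(te_1)$, in the direction $e_2$ by $I(Y[f_1])$, and in the direction $e_i$, $i\ge3$, by $I(ve_i)$. Applied to the zero vector, it gives $0\le I(Y[f_2])$. Add these inequalities and use \eqref{three}. For the last assertion take $v=|f|$. The curvature term is then $\ell^2\Ric_\Ho(e_1,e_1)|f|^2$.
\end{proof}

\begin{remark}
Proposition \ref{master} also contains \eqref{old}. Given separate bounds on $K$ and $K^\perp$, one minimizes independently over real $f$ and over $v$ and lets $\ve\to0$. The two minima are $r_0F_{\rm Sas}(r_0,k_1)$ and $(n-2)r_0F_{\rm Rie}(r_0,k_2)$. Under a Ricci bound, real $f$ gives only the constant $4(n-1)$ for $\rho=0$, because $f$ must change sign. A complex $f$ can have mean zero while its modulus stays close to $t$.
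\end{remark}

\subsection{Proof of Theorem \ref{main}}

Let $x\notin\Cut_0(x_0)$ and $f\in\mathcal A$. For small $\ve$, (C2) and Proposition \ref{master} give $\Dh(\frac12r_\ve^2)(x)\le1+\E_{\rho\ell^2}(f)$. As $\ve\to0$, we have $\ell\to r_0(x)$, and the left side tends to $1+r_0\Dh r_0(x)$. Taking the infimum over $f$ gives the pointwise bound.

By semiconcavity, the distribution $\Dh r_0$ is a measure on $\M\setminus\{x_0\}$ with non-positive singular part. Since $\Cut_0(x_0)$ is null, the bound holds in the sense of distributions on $\M\setminus\{x_0\}$. To include $x_0$, multiply a test function by $\min\{1,(r_0/\delta-1)_+\}$. Since $\|\nabla_\Ho r_0\|\le1$, this creates an error $O(\delta^{-1}\mu\{r_0\le2\delta\})$, which tends to $0$ with $\delta$. The right side of the bound is $O(1/r_0)$ near $x_0$, hence integrable there. \qed

\subsection{Measure contraction properties}

Bounds uniform in $\ve$ were obtained in \cite{Lee,BGKT} under separate curvature assumptions. They persist under a Ricci bound, with no loss in the exponent.

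\begin{theorem}[Measure contraction property]\label{mcp}
Let $\M$ be a Sasakian foliation with $\Ric_\Ho\ge0$. For $\ve>0$ and outside $\Cut_\ve(x_0)$,
\begin{equation}\label{full}
r_\ve\Delta_\ve r_\ve\le\frac{\ell^2c_n+4\ve n}{\ell^2+4\ve}\le c_n,\qquad\ell=r_\ve\|\nabla_\Ho r_\ve\| .
\end{equation}
For every $\ve\ge0$ the space $(\M,d_\ve,\mu)$ satisfies $\MCP(0,c_n+1)$. For every $\ve\ge0$ and $N<c_n+1$ there is a Sasakian sphere with $\Ric_\Ho>0$ for which $\MCP(0,N)$ fails.
\end{theorem}

\begin{proof}
Let $a=\ell/\sqrt{\ell^2+4\ve}$ and $b=2\sqrt\ve/\sqrt{\ell^2+4\ve}$. Then $a^2+b^2=1$ and $b\ell/2=a\sqrt\ve$. Fix $f\in\mathcal A$ and consider
\[
Y_1=aY[f_1]-b\sqrt\ve\,tS,\qquad Y_2=bY[t].
\]
Their end values $ae_2-b\sqrt\ve S$ and $be_2+a\sqrt\ve S$ form a $g_\ve$-orthonormal basis of $\mathrm{span}(e_2,S)$. Moreover $I(Y_1)=a^2I(Y[f_1])+b^2$. For $i\ge3$, the Hessian in the direction $e_i$ is at most $a^2I(|f|e_i)+b^2I(te_i)$. We add these bounds, the bound $1$ in the direction $e_1$, and the inequality $0\le a^2I(Y[f_2])$. By \eqref{three},
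\begin{align*}
\Delta_\ve(\tfrac12r_\ve^2)&\le1+b^2+a^2\E_0(f)+b^2(n-1)-\ell^2\int_0^1\Ric_\Ho(e_1,e_1)\big(a^2|f|^2+b^2t^2\big)dt\\
&\le1+a^2\E_0(f)+b^2n .
\end{align*}
This proves \eqref{full}. The property $\MCP(0,c_n+1)$ follows from \eqref{crit}, using \eqref{full} for $\ve>0$ and Theorem \ref{main} for $\ve=0$.

Let $N<c_n+1$. Theorem \ref{sharp} gives a sphere with $\Ric_\Ho>0$ and a point where $r_0\Dh r_0>N-1$. So $\MCP(0,N)$ fails for $d_0$. By (C2) it also fails for $d_{\ve'}$ when $\ve'$ is small. For $s>0$ the pair $(s^2g_\Ho,s^2\theta)$ is again Sasakian, with the same Ricci tensor, and its metric of parameter $\ve$ is $s^2g_{\ve/s^2}$. Taking $s^2=\ve/\ve'$ gives an example for any prescribed $\ve>0$.
\end{proof}

\begin{corollary}
If a Sasakian foliation satisfies $\CD(\rho_1,\rho_2,\kappa,n)$, then $(\M,d_0,\mu)$ satisfies $\MCP(0,c_n+1)$ when $\rho_1\ge0$, and $\MCP(2\rho_1,8n-7)$ when $\rho_1<0$.
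\end{corollary}

\begin{proof}
We have $\Ric_\Ho\ge\rho_1$, so the first case is Theorem \ref{mcp}. In the second case, $r_0\Dh r_0\le4(n-1)+2r_0\sqrt{(n-1)|\rho_1|}$ by Proposition \ref{bounds}. Since $s\coth s\ge(1+s)/2$, this implies \eqref{crit} with $K=2\rho_1$ and $N-1=8(n-1)$.
\end{proof}

\section{Optimality of the comparison theorem}\label{s:sharp}

We now prove Theorem \ref{sharp}. Rescaling $(g_\Ho,\theta)$ as above, we may assume that $r=1$ and $\rho<(n+2)\pi^2$. Fix $k$ with
\[
\max\Big\{0,\frac\rho{n+2}\Big\}<k<\pi^2 .
\]
For a continuous function $K$, write $Q_K(u)=\int_0^1(|u'|^2-K|u|^2)dt$. Norms of functions are $L^2$ norms. The curvature that we shall prescribe comes from the next lemma, which is proved in the Appendix.

\begin{lemma}\label{dual}
For every $\eta>0$ there are $K_1,K_2\in C^\infty([0,1])$, $\beta_1,\beta_2\in\R$ and $\delta>0$ such that
\begin{gather*}
K_1+\nu K_2>\rho,\qquad\beta_1+\nu\beta_2\ge C_n(\rho)-\eta,\\
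Q_{K_1}(u)\ge\beta_1u(1)^2+\delta\|u'\|^2\quad(u\in\U_0),\qquad Q_{K_2}(u)\ge\beta_2u(1)^2+\delta\|u'\|^2\quad(u\in\U).
\end{gather*}
\end{lemma}

We fix these data and choose $\ve$. Given $u\in\U$, let $m=\int_0^1u$ and $u_0=u-6mt(1-t)\in\U_0$. Expanding the quadratic form gives
\[
Q_{K_1}(u)\ge Q_{K_1}(u_0)-C|m|\,\|u_0'\|-Cm^2\ge\beta_1u(1)^2+\tfrac\delta2\|u_0'\|^2-C'm^2 .
\]
So we can fix $0<\ve\le1/(4k)$ such that
\begin{equation}\label{pen}
Q_{K_1}(u)+\ve^{-1}m^2\ge\beta_1u(1)^2+\tfrac\delta2\|u_0'\|^2+m^2\qquad(u\in\U).
\end{equation}

\subsection{Prescribing the curvature along a geodesic}

Let $\bar g^0$ be the Fubini--Study metric on $B=\mathbb{CP}^{n/2}$ with holomorphic sectional curvature $4k$. Its Ricci curvature is $(n+2)k>\rho$. Let $\varpi:\mathbb S^{n+1}\to B$ be the Hopf fibration, with contact form $\theta^0$ normalized so that $d\theta^0$ is the pull-back of the K\"ahler form.

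Closed geodesics of $B$ have length $\pi/\sqrt k>1$. So we can choose an embedded unit speed geodesic $c:[-t_1,1+t_1]\to B$ with $t_1>0$. Take a parallel orthonormal frame along $c$ with $e_1=c'$ and $e_2=Jc'$. We use the Fermi coordinates
\[
(t,z)\longmapsto\exp_{c(t)}\Big(\sum_{i=2}^nz_ie_i\Big),\qquad z=(z_2,w),\quad w=(z_3,\dots,z_n).
\]
Extend $K_1,K_2$ smoothly to $[-t_1,1+t_1]$, keeping $K_1+\nu K_2>\rho$. Choose a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[0,1]$ and compactly supported in $(-t_1,1+t_1)$. Put $a=\zeta\,(K_1-4k)$, $b=\zeta\,(K_2-k)$, and
\[
P(t,z)=-\frac{a(t)}{12}z_2^4-\frac{b(t)}2z_2^2|w|^2+\frac{b(t)}{4n}|w|^4 .
\]

We cut $P$ off on a logarithmic scale. This device is taken from the local flexibility lemma of Gromov and B\"ar--Hanke \cite{BH}. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For large integers $j$ put
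\[
\chi_j=\chi(j^{-1}\log|z|),\qquad P_j=\chi_jP,\qquad\text{and set } P_\infty=P .
\]
With $d^cP=-dP\circ J$, and Hessians taken for $\bar g^0$, define
\begin{gather*}
\bar g^j(X,Y)=\bar g^0(X,Y)+\nabla^2P_j(X,Y)+\nabla^2P_j(JX,JY),\\
\theta^j=\theta^0+\varpi^*d^cP_j,\qquad g^j_\ve=\varpi^*\bar g^j+\ve^{-1}(\theta^j)^2 .
\end{gather*}
Wherever $\bar g^j$ is positive it is K\"ahler, and $d\theta^j$ is the pull-back of its K\"ahler form. So $(\varpi^*\bar g^j,\theta^j)$ is Sasakian. For $j=\infty$ this structure is defined only near the preimage of $c$. For large finite $j$ it is defined on the whole sphere, by \eqref{cut} below, and it coincides with the structure $j=\infty$ near that preimage.

\begin{lemma}\label{curv}
For large $j$ we have $\Ric(\bar g^j)>\rho\,\bar g^j$ on $B$. Along $c|_{[0,1]}$, the curvature of $\bar g^j$ and of $\bar g^\infty$ satisfies
\begin{equation}\label{profile}
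\langle R(X,c')c',X\rangle=K_1u_2^2+K_2\sum_{i\ge3}u_i^2,\qquad X=\sum_{i=1}^n u_ie_i .
\end{equation}
\end{lemma}

\begin{proof}
The tensor $q=\bar g^\infty-\bar g^0$ is $O(|z|^2)$, and
\[
q(\partial_t,\partial_t)=\partial_{z_2}^2P+O(|z|^3)=-az_2^2-b|w|^2+O(|z|^3).
\]
Along $c$, the only non-zero derivatives of $q$ of order at most two are the second derivatives in $z$. Hence $\langle R(X,c')c',X\rangle$ changes by
\[
-\frac12\sum_{i,l\ge2}u_iu_l\,\partial_{z_i}\partial_{z_l}q(\partial_t,\partial_t)=au_2^2+b\sum_{i\ge3}u_i^2 .
\]
Its value for $\bar g^0$ is $4ku_2^2+k\sum_{i\ge3}u_i^2$. This proves \eqref{profile}.

The ratio of the volume forms of $\bar g^\infty$ and $\bar g^0$ is $1+\Delta P+O(|z|^4)$. Since $\Delta_w|w|^4=4n|w|^2$, the terms in $|w|^2$ cancel, and
\[
\Delta P=-(a+\nu b)z_2^2+O(|z|^3).
\]
The Ricci form changes by $-\frac12dd^c$ of the logarithm of that ratio. So along $c$, $\Ric(X,X)$ changes by $(a+\nu b)(u_1^2+u_2^2)$. The Ricci eigenvalues of $\bar g^\infty$ along $c$ are therefore
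\[
(n+2)k\qquad\text{and}\qquad(1-\zeta)(n+2)k+\zeta(K_1+\nu K_2).
\]
Both exceed $\rho$.

For $i\ge1$ we have $\partial^i\chi_j=O(j^{-1}|z|^{-i})$. Since $P$ vanishes to fourth order along $c$, the Leibniz rule gives, uniformly in $j$,
\begin{equation}\label{cut}
\partial^i(\bar g^j-\bar g^0)=\chi_j\,\partial^i(\bar g^\infty-\bar g^0)+O(j^{-1}|z|^{2-i}),\qquad i=0,1,2 .
\end{equation}
The support of $P_j$ lies in $\{t\in\mathrm{supp}\,\zeta,\ |z|\le e^{-j}\}$. Thus $\bar g^j\to\bar g^0$ in $C^1$, with bounded second derivatives. The Ricci tensor is affine in the second derivatives of the metric, with coefficients that depend continuously on the first jet. Hence, uniformly on the support of $P_j$,
\[
\Ric(\bar g^j)=(1-\chi_j)\Ric(\bar g^0)+\chi_j\Ric(\bar g^\infty)+o(1).
\]
Near $c$ both Ricci tensors on the right exceed $\rho\,\bar g^0$ by a fixed margin. The lemma follows.
\end{proof}

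\subsection{The geodesic remains minimizing}

Let $\gamma$ be a $\theta^0$-horizontal lift of $c|_{[0,1]}$, from $x_0$ to $x$. Since $d^cP_j=O(|z|^3)$, the curve $\gamma$ is horizontal for every $\theta^j$. All the metrics $g^j_\ve$ agree to first order along $\gamma$. So $\gamma$ is a unit speed geodesic with $h=0$ for each of them, and the frame $e_i$ is parallel for each $\bar g^j$.

By \eqref{profile}, the index form of $g^j_\ve$, for $j$ large or $j=\infty$, on $Y=\sum u_ie_i+yS$ is
\[
I(Y)=\|u_1'\|^2+Q_{K_1}(u_2)+\sum_{i\ge3}Q_{K_2}(u_i)+\ve^{-1}\|y'-u_2\|^2 .
\]
If $Y(0)=0$ and $y(1)=0$, then $\|y'-u_2\|^2\ge(\int u_2)^2$. So Lemma \ref{dual} and \eqref{pen} give
\begin{equation}\label{lower}
I(Y)\ge u_1(1)^2+\beta_1u_2(1)^2+\beta_2\sum_{i\ge3}u_i(1)^2 .
\end{equation}
They also show that $I$ is positive definite on fields that vanish at both ends.

\begin{lemma}\label{minim}
For large $j$, $\gamma$ is the only $g^j_\ve$-minimizing geodesic from $x_0$ to $x$.
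\end{lemma}

\begin{proof}
The metric $g^0_{1/(4k)}$ is the round metric of radius $1/\sqrt k$, and $1<\pi/\sqrt k$. So for that metric $\gamma$ is the only minimizer, and its index form is positive definite. Both properties pass to $g^0_\ve$, because decreasing $\ve$ increases the energy of every curve and leaves that of $\gamma$ unchanged.

Let $E^j$ be the energy for $g^j_\ve$. The index forms of $g^0_\ve$ and $g^\infty_\ve$ are positive definite, hence coercive on $H^1_0$. By Taylor's formula there is $c_0>0$ such that
\begin{equation}\label{growth}
E^0(\sigma)\ge\tfrac12+c_0\,d(\sigma)^2,\qquad E^\infty(\sigma)\ge\tfrac12+c_0\,d(\sigma)^2
\end{equation}
for all paths $\sigma$ from $x_0$ to $x$ that are $C^1$-close to $\gamma$. Here $d(\sigma)$ is the maximum over $t$ of the $g^0_\ve$-distance from $\sigma(t)$ to $\gamma(t)$.

Suppose that for infinitely many $j$ there is a $g^j_\ve$-minimizing geodesic $\sigma_j\ne\gamma$. We have $g^j_\ve\to g^0_\ve$ in $C^1$, and the speeds of the $\sigma_j$ are at most $1$. By the geodesic equation, a subsequence converges in $C^1$ to a $g^0_\ve$-minimizer, which must be $\gamma$. Put
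\[
\delta_j=d(\sigma_j)>0,\qquad s_j=\chi(j^{-1}\log\delta_j)\in[0,1].
\]
Along $\sigma_j$ we have $|z|\le\delta_j$, and therefore
\[
|\chi_j-s_j|\,|z|^2\le\frac Cj\,|z|^2\log\frac{\delta_j}{|z|}\le\frac Cj\,\delta_j^2 .
\]
Also $g^\infty_\ve-g^0_\ve=O(|z|^2)$. By \eqref{cut} and $d^cP_j=O(|z|^3)$,
\[
g^j_\ve-g^0_\ve=\chi_j(g^\infty_\ve-g^0_\ve)+O(j^{-1}|z|^2).
\]
Combining these estimates with \eqref{growth}, we get
\[
E^j(\sigma_j)=(1-s_j)E^0(\sigma_j)+s_jE^\infty(\sigma_j)+O(j^{-1}\delta_j^2)\ge\tfrac12+(c_0-C/j)\,\delta_j^2 .
\]
For large $j$ this contradicts $E^j(\sigma_j)\le E^j(\gamma)=\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Fix a large $j$ and give the sphere the Sasakian structure $(\varpi^*\bar g^j,\theta^j)$. By Lemma \ref{curv}, $\Ric_\Ho>\rho$. By Lemma \ref{minim} and the positivity of $I$, we have $x\notin\Cut_\ve(x_0)$ and $r_\ve(x)=1$. Lemma \ref{index} and \eqref{lower} give
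\[
\Dh(\tfrac12r_\ve^2)(x)\ge1+\beta_1+\nu\beta_2 .
\]
Since $\gamma$ is horizontal and $d_0\ge d_\ve$, we have $r_0(x)=1$, and $\gamma$ is the only $d_0$-minimizer. Its endpoints are not conjugate, by Lemmas \ref{conj}(b) and \ref{dual}. So $x\notin\Cut_0(x_0)$. The function $r_0^2-r_\ve^2$ is smooth near $x$, non-negative, and zero at $x$. Hence
\[
1+\Dh r_0(x)=\Dh(\tfrac12r_0^2)(x)\ge\Dh(\tfrac12r_\ve^2)(x)\ge1+C_n(\rho)-\eta .
\]
This completes the proof. \qed

\section{A Yang--Mills foliation with no measure contraction property}\label{s:counter}

Compact real-analytic structures of step two satisfy some $\MCP(0,N)$ \cite{BdR}. Rizzi and Zhang \cite{RZ} showed that smooth ones need not, even when they are ideal. The example below is not ideal. Its purpose is to show that the failure can occur under the Yang--Mills condition and with positive curvature. It uses a geodesic with an abnormal initial segment, as in the branching examples of Mietton and Rizzi \cite{MR}.

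\begin{theorem}\label{counter}
For every $n\ge4$ there is a metric on $\M=\mathbb S^3\times\mathbb S^{n-2}$ for which the Hopf circles form a totally geodesic Riemannian foliation with the following properties.
\begin{enumerate}[\rm1.]
\item The horizontal distribution is bracket generating and Yang--Mills, and $\CD(\frac12,\frac12,1,n)$ holds.
\item The space $(\M,d_0,\mu)$ does not satisfy $\MCP(K,N)$ for any $K\in\R$ and $N>1$.
\item For some $x_0$ and $a>0$, $\Dh r_0$ is unbounded above on $\{a\le r_0\le2a\}\setminus\Cut_0(x_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g_1,g_2$ be the unit round metrics on $\mathbb S^2$ and $\mathbb S^{n-2}$. Let $\psi$ and $\tau$ be the first coordinate functions on these two spheres. Choose a smooth $\beta:\R\to\R$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. On $\mathbb S^{n-2}$ define the trace-free symmetric endomorphism
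\[
A=\beta(\tau)\Big(\nabla\tau\otimes d\tau-\frac{\|\nabla\tau\|^2}{n-2}\,\mathrm{Id}\Big).
\]
On $B=\mathbb S^2\times\mathbb S^{n-2}$ put $\bar g=g_1\oplus g_2(e^{\delta\psi A}\cdot,\cdot)$. For $\delta=0$ its Ricci curvature is at least $1$. We fix $\delta>0$ so small that it is at least $\frac12$. Let $\omega$ be the pull-back to $B$ of the area form of $g_1$. Let $\theta$ be the multiple of the Hopf connection form with $d\theta=\varpi^*\omega$, and put $g=\varpi^*\bar g+\theta^2$.

Since $\det e^{\delta\psi A}=1$, the Hodge dual of $\omega$ is the pull-back of the volume form of $g_2$, which is closed. So the foliation is Yang--Mills. The endomorphism $J$ is the rotation by $\pi/2$ on $T\mathbb S^2$ and is zero on $T\mathbb S^{n-2}$. Hence \eqref{cdhyp} holds with $\rho_1=\rho_2=\frac12$ and $\kappa=1$. This proves 1.

Choose $p_0,q_0$ with $\psi(p_0)=\tau(q_0)=0$. Let $c=(p,q)$ be the unit speed geodesic of $B$ with $c(0)=(p_0,q_0)$ and $c'(0)=(0,\nabla\tau)$. On $\{\tau\le0\}$ the metric agrees with the product metric to infinite order. So $p(t)=p_0$ for $-\pi\le t\le0$. The geodesic equation for $p$ is
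\[
\nabla^{g_1}_{p'}p'=\frac\delta2\,g_2\big(Ae^{\delta\psi A}q',q'\big)\nabla\psi .
\]
For small $t>0$ the right side equals $\frac\delta2\beta(\tau(q))\big(1-\frac1{n-2}+o(1)\big)\nabla\psi$, which is not zero. Hence $Jc'\equiv0$ on $[-\pi,0]$, while $Jc'\not\equiv0$ on $[0,s]$ for every $s>0$.

Take $a\in(0,\pi)$ with $2a$ smaller than the injectivity radius of $B$. Let $\gamma$ be a horizontal lift of $c|_{[-a,a]}$, and put $x_0=\gamma(-a)$ and $x=\gamma(a)$. A horizontal curve from $x_0$ is determined by its projection and has the same length. So $\gamma|_{[-a,s]}$ is the only minimizer to $\gamma(s)$. The index form of $c$ in $B$ is positive definite. By Lemma \ref{conj}(b), $\gamma(s)\notin\Cut_0(x_0)$ for $0<s\le a$. By Lemma \ref{conj}(a), $\gamma(0)$ is conjugate to $x_0$.

It follows that $\phi_{1/2}=\exp(\frac12\exp^{-1}(\cdot))$ is smooth near $x$ and that $\mathrm{Jac}_\mu\,\phi_{1/2}(x)=0$. So $\mu(\phi_{1/2}(U))/\mu(U)\to0$ as a ball $U$ shrinks to $x$. Minimizers from $x_0$ to points of $U$ are unique, so any $\MCP(K,N)$ would bound this ratio below by a positive constant. This proves 2.

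Finally, $\mathrm{Jac}_\mu\,\phi_t(x)\to0$ as $t\downarrow\frac12$. By \eqref{jac}, $\Dh r_0(\gamma(s))$ is unbounded above as $s\downarrow0$. Since $r_0(\gamma(s))=a+s$, this proves 3.
\end{proof}

\section{Appendix: The one-dimensional variational problem}

Let $p(t)=3t^2-2t$. Then $p\in\U_0$, $p(1)=1$, $\|p'\|^2=4$ and $\|p\|^2=\frac2{15}$.

\begin{proof}[Proof of Proposition \ref{bounds}]
1. For $f\in\mathcal A$ put $u=f-p$ and $v=|f|-t$. Both vanish at $0$ and $1$, and $u$ has mean zero. So $u'$ is orthogonal to all affine functions, $v'$ is orthogonal to constants, and
\[
\E_0(f)=n+2+\|u'\|^2+\nu\|v'\|^2 .
\]
This shows that $c_n-n$ is non-decreasing.

Since $p(\frac23)=0$, we have $|u(\frac23)|+|v(\frac23)|\ge\frac23$. The squared $L^2$ distance from $\mathbf 1_{[0,2/3]}$ to the constants is $\frac29$, and to the affine functions it is $\frac2{27}$. Hence $|v(\frac23)|^2\le\frac29\|v'\|^2$ and $|u(\frac23)|^2\le\frac2{27}\|u'\|^2$. By the Cauchy--Schwarz inequality,
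\[
\frac49\le\Big(\frac2{27}+\frac2{9\nu}\Big)\big(\|u'\|^2+\nu\|v'\|^2\big).
\]
So $\|u'\|^2+\nu\|v'\|^2\ge6\nu/(\nu+3)$, which is the lower bound. The two upper bounds are the values of $\E_0$ at $p$ and at $te^{2\pi it^2}$.

2. For $0<s\le1$ let $f(t)=p((t-1+s)/s)$ on $[1-s,1]$, and $f=0$ elsewhere. Then $\E_\rho(f)=4(n-1)/s+\frac2{15}|\rho|s$. Take $1/s=1+\frac14\sqrt{|\rho|/(n-1)}$.

3. The function $\varphi=\sin(\pi t)e^{3\pi it}$ has mean zero and vanishes only at $0$ and $1$. By dominated convergence, as $s\to\infty$,
\[
s^{-2}\E_\rho(p+s\varphi)\to\E_\rho(\varphi)=\tfrac12\big((n+8)\pi^2-\rho\big)<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
For every $k'<\pi^2$ there are $\delta_0,C_0>0$ such that
\begin{equation}\label{gard}
\begin{aligned}
Q_{4k'}(u)&\ge\delta_0\|u'\|^2-C_0u(1)^2&&(u\in\U_0),\\
Q_{k'}(u)&\ge\delta_0\|u'\|^2-C_0u(1)^2&&(u\in\U).
\end{aligned}
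\end{equation}
When $u(1)=0$ these follow from the Wirtinger inequalities, with constants $4\pi^2$ and $\pi^2$. The general case follows by writing $u=(u-u(1)p)+u(1)p$.

\smallskip\noindent\emph{Step 1: a penalized problem.}
Let $k_0=\rho/(n+2)<\pi^2$ and $\Lambda>0$. Consider
\[
\E^\Lambda(F,G)=Q_{4k_0}(F)+\nu Q_{k_0}(G)+\frac\Lambda2\int_0^1\big(|F|^2-|G|^2\big)^2dt
\]
on pairs $F\in(\U_0)^3$, $G\in\U^2$ with $|F(1)|=|G(1)|=1$. By \eqref{gard} and the direct method, there is a minimizer $(F,G)$. Let $m_\Lambda$ be the minimum. For $f\in\mathcal A$ we have $\E^\Lambda((f_1,f_2,0),(|f|,0))=\E_\rho(f)$. Hence $-\infty<m_\Lambda\le C_n(\rho)$.

Put $W=\Lambda(|F|^2-|G|^2)$ and
\[
L_1=4k_0-W,\qquad L_2=k_0+W/\nu,\qquad\text{so that}\quad L_1+\nu L_2=\rho .
\]
The Euler--Lagrange equations are $F''+L_1F=F_*$, for a constant vector $F_*\in\R^3$, and $G''+L_2G=0$. By bootstrapping, $F,G,L_1,L_2$ are smooth on $[0,1]$.

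\smallskip\noindent\emph{Step 2: an unused direction.}
The argument in this step is the one behind the low-rank method of Burer and Monteiro \cite{BM}. Choose a unit vector $\xi\in\R^3$ orthogonal to $F_*$ and to $F'(0)$. Then $\xi\cdot F$ solves a homogeneous linear equation with zero initial data, so $\xi\cdot F\equiv0$. In the same way $\xi'\cdot G\equiv0$ for some unit vector $\xi'\in\R^2$.

For $u\in\U_0$ and small $s\ge0$, the function
\[
F_s=\sqrt{1-su(1)^2}\,F+\sqrt s\,u\,\xi
\]
is admissible. The derivative of $\E^\Lambda(F_s,G)$ at $s=0$ is $Q_{L_1}(u)-u(1)^2Q_{L_1}(F)$, and it must be non-negative. Varying $G$ in the direction $\xi'$ gives the corresponding inequality for $L_2$. With $\alpha_1=Q_{L_1}(F)$ and $\alpha_2=Q_{L_2}(G)$, we obtain
\[
Q_{L_1}(u)\ge\alpha_1u(1)^2\quad(u\in\U_0),\qquad Q_{L_2}(u)\ge\alpha_2u(1)^2\quad(u\in\U).
\]
Moreover,
\[
\alpha_1+\nu\alpha_2=Q_{4k_0}(F)+\nu Q_{k_0}(G)+\Lambda\int_0^1\big(|F|^2-|G|^2\big)^2dt\ge m_\Lambda .
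\]

\smallskip\noindent\emph{Step 3: the limit $\Lambda\to\infty$.}
By Step 2, after rotations we may regard $F$ as an element of $\mathcal A$ and $G$ as a real function. By \eqref{gard} and $m_\Lambda\le C_n(\rho)$, the minimizers are bounded in $H^1$, and the penalty terms are bounded. Along a sequence $\Lambda\to\infty$, the minimizers converge weakly in $H^1$ and uniformly to a pair $(f,v)$ with $f\in\mathcal A$ and $|f|=|v|$. Since $v'^2=(|v|')^2$ almost everywhere, lower semicontinuity gives
\[
\liminf m_\Lambda\ge Q_{4k_0}(f)+\nu Q_{k_0}(v)=\E_\rho(f)\ge C_n(\rho).
\]
We fix $\Lambda$ with $m_\Lambda\ge C_n(\rho)-\eta/2$.

\smallskip\noindent\emph{Step 4: strict inequalities.}
Take $\delta_0,C_0$ from \eqref{gard} with $k'=k$. For $0<s<1$ put
\[
K_1=(1-s)L_1+4sk,\qquad K_2=(1-s)L_2+sk,\qquad\beta_i=(1-s)\alpha_i-sC_0,\qquad\delta=s\delta_0 .
\]
Then $K_1+\nu K_2=(1-s)\rho+s(n+2)k>\rho$. The two inequalities for $Q_{K_1}$ and $Q_{K_2}$ are convex combinations of those in Step 2 and in \eqref{gard}. For small $s$ we have $\beta_1+\nu\beta_2\ge C_n(\rho)-\eta$.
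\end{proof}

\end{document}
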